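\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\bfseries\arabic{enumi}.}}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\RR}{{\mathrm R}}
\newcommand{\la}{{\lambda}}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Gauss-Manin Connections and Nilpotent Coverings]
{Gauss-Manin Connections and Nilpotent Coverings of Arrangements}
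\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 14D05, 33C70, 20F36, 55N25}

\keywords{hyperplane arrangement, local system, Gauss-Manin
connection, finite monodromy}

\begin{abstract}
We determine the irreducible local systems with finite monodromy which
occur in the Gauss-Manin connections of linear families of hyperplane
arrangements with weights in $\Z[1/p]$.  After hyperplanes are added
to the base, they are exactly those whose monodromy group is a
$p$-group.  We deduce that every algebraic function with nilpotent
monodromy and singularities along hyperplanes is a sum of
hypergeometric integrals, and that every simple Hodge structure in a
finite nilpotent covering of an arrangement complement occurs, up to a
Tate twist, in a cyclic covering of another.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A$ be an arrangement of affine hyperplanes in $\C^\ell$, and
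write $M(\A)$ for its complement.  By a {\em family} over $\A$ we mean
an arrangement $\B$ in $\C^\ell\times\C^k$, $k\ge0$, for which the
projection restricts to a locally trivial fiber bundle
$\pi:M(\B)\to M(\A)$.  The fibers are complements of arrangements in
$\C^k$.  A choice of weights $\la_H$, $H\in\B$, gives a rank one local
system $\LL$ on $M(\B)$ with monodromy $\exp(-2\pi\ii\la_H)$ about
$H$.  The cohomology groups of the fibers form local systems
$\RR^r\pi_*\LL$ on $M(\A)$, the horizontal sections of the Gauss-Manin
connection.  The Euler integrals of Gauss and Lauricella belong to
such families \cite{AK,OT2}, as do the integral solutions of the
Knizhnik-Zamolodchikov equations \cite{SV}.  Terao \cite{T} and Cohen
and Orlik \cite{CO} studied the connection attached to given
arrangements and weights.  In this paper, we consider the inverse
problem: which local systems on $M(\A)$ are obtained in this way?

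Let $R$ be a subring of $\Q$.  Call an irreducible local system on
$M(\A)$ {\em $R$-hypergeometric} if it is a composition factor of
$\RR^r\pi_*\LL$ for some family over $\A$, some $r$, and some weights
in $R$.  For local systems with finite monodromy, the inverse problem
is a version of Schwarz's problem on algebraic hypergeometric
functions, posed for all families at once.  We solve it for
$R=\Z[1/p]$, where $p$ is a prime.  Adding hyperplanes to $\A$ does
not change the monodromy group of a local system, and allows us to
assume that $\A$ is linearly fibered, see Section \ref{sec:reps}.  In
Theorem \ref{thm:main}, we prove that for such $\A$ {\em an
irreducible local system with finite monodromy is
$\Z[1/p]$-hypergeometric if and only if its monodromy group is a
$p$-group.}  There is no condition on the rank, the nilpotency class,
or the local monodromy, and no rigidity is assumed.  In other words,
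the finite monodromy groups which occur are precisely the finite
quotients of the pro-$p$ completion of $\pi_1(M(\A))$ given by its
irreducible representations.

The proof shows that rank one local systems account for all local
systems with finite nilpotent monodromy, provided that the dimension
is allowed to grow.  In Section \ref{sec:connections}, we show that
every irreducible representation of a pure braid group with finite
nilpotent image occurs in the rank one cohomology of a discriminantal
arrangement.  The same is true of the composition factors, usually
with infinite monodromy, of Gauss-Manin connections having such a
representation as coefficients.  We also show that every algebraic
function with nilpotent monodromy and singularities along hyperplanes
is a finite sum of hypergeometric integrals.  This applies, for
instance, to every function of one variable which can be written with
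nested square roots.  In Section \ref{sec:hodge}, we show that every
simple Hodge structure in the cohomology of a finite nilpotent
covering of an arrangement complement occurs, up to a Tate twist, in a
finite cyclic covering of another arrangement complement.  Cyclic
coverings are the spaces which arise in the study of Milnor fibers.

The argument has two parts.  In Section \ref{sec:complexes}, we define
a category of complexes generated by the Gauss-Manin complexes of
discriminantal arrangements.  In Section \ref{sec:kummer}, we prove
that it is stable under direct image by the map which raises all
coordinates to the $q$-th power.  This is done by reducing to a single
hyperplane, where it follows from the Gauss multiplication formula.
In Section \ref{sec:reps}, we iterate these direct images, changing
the origin at each step, and show that the resulting local systems
separate the elements of the pro-$p$ fundamental group.  The converse
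comes from reduction modulo $p$.  It rests on the fact, central to
\cite{CO}, that the monodromy is trivial when the coefficients are
trivial.

Several authors have classified finite monodromy groups within a fixed
type of hypergeometric system.  See Schwarz \cite{Sch} for the Gauss
equation, Beukers-Heckman \cite{BH} for ${}_nF_{n-1}$, and Beukers
\cite{Be} and Bod \cite{Bo} for systems in several variables.  Rigid
local systems with finite monodromy are studied by Belkale \cite{Bel},
and finite images under middle convolution by Negami \cite{Ne}.  The
closest general result on the inverse problem is due to Katz
\cite[Thm.~8.4.1]{Ka}, who realized all irreducible rigid local
systems on a punctured line with quasi-unipotent local monodromy by
integrals of the above kind.  The local systems treated here need not
be rigid, see Section \ref{sec:example}.

Two ideas in the proof come from earlier work.  The use of a symmetric
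product to prove a multiplication formula is due to Terasoma
\cite{Te}, see also \cite[App.~A]{Ot} and \cite{OY}.  The use of
towers of genus zero Kummer coverings to control a pro-$p$ fundamental
group is due to Anderson and Ihara \cite{AI}, who applied it to Galois
actions.  We prove both in the forms that we need.  We do not settle
the inverse problem for arbitrary finite groups and arbitrary rational
weights, see Remark \ref{rem:composite}.

\section{Hypergeometric Complexes}
\label{sec:complexes}

Fix a subring $R$ of $\Q$.  For a complex algebraic variety $X$, let
$D(X)$ be the bounded derived category of constructible sheaves of
complex vector spaces.  We use base change, the projection formula,
and the K\"unneth formula for $\RR\pi_!$, for which see \cite{Di}.

A full triangulated subcategory is {\em thick} if it contains every
object isomorphic to a direct summand of one of its objects.  Two
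observations will be used repeatedly.  First, if an exact functor
takes a set of objects into a thick subcategory, it does the same for
the thick subcategory which they generate.  Second, given a finite
stratification of $X$, a complex belongs to the thick subcategory
generated by the extensions by zero of its restrictions to the strata.

Let $\T(\A)$ be the thick subcategory of $D(M(\A))$ generated by the
complexes $\RR\pi_!\LL$, for all families over $\A$ and all weights in
$R$.

\begin{prop} \label{prop:TA}
The categories $\T(\A)$ have the following properties.
\begin{enumerate}
\item \label{TA1}
$\T(\A)$ is closed under tensor products.

\item \label{TA2}
If $\varphi:M(\A')\to M(\A)$ is the restriction of an affine map, then
$\varphi^*$ takes $\T(\A)$ into $\T(\A')$.

\item \label{TA3}
The cohomology sheaves of an object of $\T(\A)$ are local systems, and
the duals of their composition factors are $R$-hypergeometric.
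\end{enumerate}
\end{prop}
\begin{proof}
A fiber product of families is a family, and so is the pullback of a
family by an affine map.  In both cases, the new weights are sums of
the old ones.  This gives the first two assertions.  By Poincar\'e
duality on the fibers, the dual of $\RR^r\pi_!\LL$ is
$\RR^{2k-r}\pi_*\LL^\vee$.  So the generators have the third property.
The complexes with this property form a thick subcategory.
\end{proof}

For $\la\in\Q$, let $\K_\la$ be the rank one local system on $\C^*$
with monodromy $\exp(-2\pi\ii\la)$, extended by zero to $\C$.  Note
that $\K_0$ also has zero stalk at the origin.  For a regular function
$f$, put $\K_\la(f)=f^*\K_\la$.  Then
\[
\K_\la(f)\otimes\K_\mu(f)\simeq\K_{\la+\mu}(f),\qquad
\K_\la(fg)\simeq\K_\la(f)\otimes\K_\la(g),
\]
and $\K_\la(af)\simeq\K_\la(f)$ for $a\in\C^*$.  If $c:\C^*\to\C^*$ is
the $q$-th power map, then on $\C^*$ we have
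\begin{equation} \label{eq:kummer}
c^*\K_\mu\simeq\K_{q\mu},\qquad
c_*\K_{q\mu}\simeq\bigoplus_{a=0}^{q-1}\K_{\mu+a/q}.
\end{equation}

Choose coordinates $x_1,\dots,x_n$ on $\C^n$.  A {\em graph sheaf} is
a finite tensor product of sheaves $\K_\la(x_i)$ and
$\K_\la(x_i-x_j)$, $i\neq j$, with all $\la$ in $R$.  The empty
product is the constant sheaf.  Let $\T_n$ be the thick subcategory of
$D(\C^n)$ generated by the complexes $\RR\pi_!G$, where $G$ is a graph
sheaf on $\C^{n+k}$, $k\ge0$, and $\pi:\C^{n+k}\to\C^n$ is the
projection.

Let $\DD_n$ be the arrangement of the hyperplanes $x_i=0$ and
$x_i=x_j$, and put $Y_n=M(\DD_n)$.  The fundamental group of $Y_n$ is
the pure braid group $P_{n+1}$.  The bundles $Y_{n+k}\to Y_n$ of
Fadell and Neuwirth \cite{FN} are families over $\DD_n$.  We call them
the {\em discriminantal families}, since their fibers are the
complements of the discriminantal arrangements of \cite{SV}.  If $V$
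is a local system on $Y_n$, write $V_!$ for its extension by zero to
$\C^n$.  If $V$ has rank one and weights in $R$, then $V_!$ is a graph
sheaf.

\begin{prop} \label{prop:Tn}
The categories $\T_n$ have the following properties.
\begin{enumerate}
\item \label{Tn1}
They are closed under tensor products, and under $\pi^*$ and
$\RR\pi_!$ for coordinate projections $\pi$.

\item \label{Tn2}
They are closed under direct image by the inclusion of a coordinate
subspace.

\item \label{Tn3}
$\T_n$ is preserved by permutations of the coordinates, and by the
change of origin $\tau(x)=(-x_1,x_2-x_1,\dots,x_n-x_1)$.

\item \label{Tn4}
The restriction to $Y_n$ of an object of $\T_n$ lies in the thick
subcategory generated by the complexes $\RR\pi_!\LL$ of discriminantal
families with weights in $R$.  In particular, it lies in $\T(\DD_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to check the first assertion on generators, where it
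follows from the K\"unneth formula and base change.  For the second,
note that the constant sheaf on the hyperplane $x_j=0$ is the cone of
$\K_0(x_j)\to\C$, so it belongs to $\T_n$.  Direct image from a
coordinate subspace is pullback by the projection onto that subspace,
followed by the tensor product with such cones.  For the third, the
formula for $\tau$ defines an automorphism of each $\C^{n+k}$, which
permutes the forms $x_i$ and $x_i-x_j$ up to sign.  The same is true
of permutations.

For the last assertion, stratify $Y_n\times\C^k$ according to which
coordinates vanish or coincide.  Each stratum is isomorphic over $Y_n$
to some $Y_{n+j}$ with $j\le k$.  The restriction of a graph sheaf to
a stratum is either zero or a rank one local system with weights in
$R$.
\end{proof}

\section{Kummer Coverings}
\label{sec:kummer}

In this section, $q\ge2$ is an integer which is invertible in $R$, and
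$\zeta$ denotes a $q$-th root of unity.  We write $c$ for the map
which raises every coordinate to the $q$-th power, on any affine space
or torus.  This map is finite, so $c_*=\RR c_!$.  We begin with a
version of the Gauss multiplication formula.  The proof adapts the
construction of Terasoma \cite{Te}.

\begin{prop} \label{prop:mult}
Let $\la\in R\setminus\Z$.  The sheaf $c_*\K_\la(y_1-y_2)$ on
$(\C^*)^2$, extended by zero to $\C^2$, belongs to $\T_2$.
\end{prop}
\begin{proof}
Put $\mu=\la/q$.  Let $W=(\C^*)^{q+1}$, with coordinates
$w_0,\dots,w_q$, and define $e:W\to(\C^*)^2$ by $e(w)=(w_0,w_q)$.  Let
$P$ be the space of polynomials $Q(t)=b_0+b_1t+\dots+b_qt^q$ with
$b_0b_q\neq0$.  Define
\[
\rho:W\to P,\qquad \rho(w)=w_0\prod_{a=1}^q(1-s_at),
\quad\text{where } s_a=w_a/w_{a-1}.
\]
This is the quotient map for the action of the symmetric group which
permutes the $s_a$ and fixes $w_0$.  We have $e=\bar e\circ\rho$,
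where $\bar e(Q)=(b_0,(-1)^qb_q)$.  Let $h(Q)=\prod_\zeta Q(\zeta)$.
Since the constant sheaf is a direct summand of $\rho_*\C$,
\begin{equation} \label{eq:summand}
c_*\RR\bar e_!\K_\mu(h)\quad\text{is a direct summand of}\quad
c_*\RR e_!\K_\mu(h\circ\rho).
\end{equation}
We compute these two complexes.

With $u_a=w_a^q$, we have
\[
h\circ\rho=w_0^q\prod_{a=1}^q(1-s_a^q)
=\frac{(u_0-u_1)(u_1-u_2)\cdots(u_{q-1}-u_q)}{u_1\cdots u_{q-1}}.
\]
Thus $\K_\mu(h\circ\rho)=c^*G$ on $W$, where $G$ is a graph sheaf in
the variables $u_0,\dots,u_q$.  By \eqref{eq:kummer} and the
projection formula, the extension by zero of $c_*c^*G$ is the direct
sum of the graph sheaves
\[
G\otimes\K_{a_0/q}(u_0)\otimes\dots\otimes\K_{a_q/q}(u_q),
\qquad 0\le a_i<q.
\]
Since $c\circ e=e\circ c$, the second complex in \eqref{eq:summand},
extended by zero, belongs to $\T_2$.  Hence so does the first.

For fixed $b_0$ and $b_q$, the map which sends $(b_1,\dots,b_{q-1})$
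to the vector of values $v_\zeta=Q(\zeta)$ is an affine isomorphism
onto the hyperplane $\sum_\zeta v_\zeta=q(b_0+b_q)$ of $\C^q$.  Let
$\sigma:\C^q\to\C$ be the sum of the coordinates.  By base change,
$\RR\bar e_!\K_\mu(h)$ is the pullback of
$S=\RR\sigma_!\K_\mu(\prod v_\zeta)$ by the function
$q(y_1+(-1)^qy_2)$.

The stalk of $S$ at $0$ vanishes.  Indeed, $\K_\mu(\prod v_\zeta)$ is
zero at the origin, and $\sigma^{-1}(0)\setminus\{0\}$ is a
$\C^*$-bundle over a projective space.  On each fiber of this bundle,
the sheaf is either zero or $\K_\la$, which has no compactly supported
cohomology since $\la\notin\Z$.  Over $\C^*$, the map $\sigma$ is
trivialized by scaling.  It follows that $S\simeq J\otimes\K_\la$,
where
\begin{equation} \label{eq:J}
J=\RR\Gamma_c\bigl(\sigma^{-1}(1),\K_\mu(\textstyle\prod v_\zeta)\bigr).
\end{equation}
So the first complex in \eqref{eq:summand} is
$J\otimes c_*\K_\la(y_1+(-1)^qy_2)$.  If $q$ is even, then
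$y_2\mapsto-y_2$ is a deck transformation of $c$.  For every $q$, this
complex is therefore isomorphic to $J\otimes c_*\K_\la(y_1-y_2)$.

The Euler characteristic of $J$ is that of the complement of $q$
hyperplanes in general position in $\C^{q-1}$, namely $(-1)^{q-1}$.
Thus $J\neq0$, and a shift of $c_*\K_\la(y_1-y_2)$ is a direct summand
of $J\otimes c_*\K_\la(y_1-y_2)$.
\end{proof}

A {\em cyclotomic sheaf} on $\C^n$ is a finite tensor product of
sheaves $\K_\la(y_i)$ and $\K_\la(y_i-\zeta y_j)$, where $i\neq j$,
$\zeta^q=1$, and $\la\in R$.

\begin{thm} \label{thm:kummer}
If $G$ is a cyclotomic sheaf on $\C^{n+k}$, and $\pi:\C^{n+k}\to\C^n$
is the projection, then $c_*\RR\pi_!G$ belongs to $\T_n$.
\end{thm}
\begin{proof}
Since $c_*\RR\pi_!G\simeq\RR\pi_!c_*G$, we may assume that $k=0$.
Stratify $\C^n$ by the coordinate tori.  Each of them is its own
preimage under $c$.  The restriction of $G$ to a coordinate torus is
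either zero or the restriction of a cyclotomic sheaf in the
non-vanishing coordinates.  By Proposition \ref{prop:Tn}.\ref{Tn2}, it
suffices to show that the restriction $F$ of a cyclotomic sheaf to
$(\C^*)^m$ has the following property:
\begin{equation} \label{eq:good}
\text{the extension by zero of $c_*F$ belongs to $\T_m$.}
\end{equation}

On the torus, $c$ is an unramified Galois covering.  So any sheaf $F'$
is a direct summand of $c^*c_*F'$, which is the sum of its translates
by the deck transformations.  Consequently,
\[
c_*(F\otimes F')\quad\text{is a direct summand of}\quad
c_*(F\otimes c^*c_*F')\simeq c_*F\otimes c_*F'.
\]
Thus property \eqref{eq:good} is preserved by tensor products, and we
need only check it for a single factor.

For $\K_\la(y_i)$, and for the constant sheaf, it follows from
\eqref{eq:kummer}.  For $\K_\la(y_i-\zeta y_j)$, a deck transformation
reduces us to $\zeta=1$.  Since $\K_0\simeq\K_{1/q}\otimes\K_{-1/q}$,
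we may also assume that $\la\notin\Z$.  The direct image is then the
external product of the sheaf in Proposition \ref{prop:mult} with one
copy of $\bigoplus_a\K_{a/q}$ for each remaining coordinate.  Now
apply Proposition \ref{prop:Tn}.\ref{Tn1}.
\end{proof}

We use this theorem to construct local systems.  For $n\ge1$, put
$n'=q(n-1)+1$, and define a linear map
\[
\iota:\C^n\to\C^{n'},\qquad
\iota(y)=\bigl((\zeta y_i)_{i<n,\ \zeta^q=1},\ y_n\bigr).
\]
Then $\iota^{-1}(Y_{n'})=c^{-1}(Y_n)$.  This space is a connected
Galois covering of $Y_n$ with group $(\Z/q)^n$.  If $V$ is a local
system on $Y_{n'}$, then
\[
\Theta_qV=c_*\iota^*V
\]
is a local system on $Y_n$.

\begin{cor} \label{cor:theta}
If $V_!$ belongs to $\T_{n'}$, then $(\Theta_qV)_!$ belongs to $\T_n$.
\end{cor}
\begin{proof}
The pullback by $\iota\times\id$ of a graph sheaf on $\C^{n'+k}$ is a
cyclotomic sheaf on $\C^{n+k}$.  By base change and Theorem
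\ref{thm:kummer}, the exact functor $c_*\iota^*$ takes the generators
of $\T_{n'}$ into $\T_n$.
\end{proof}

\section{Representations}
\label{sec:reps}

Let $p$ be a prime which is invertible in $R$.  Let $\PP_n$ be the
class of local systems $V$ on $Y_n$ such that the monodromy group of
$V$ is a finite $p$-group and $V_!$ belongs to $\T_n$.  If $q$ is a
power of $p$, then $\Theta_q$ takes $\PP_{n'}$ into $\PP_n$.  This
follows from Corollary \ref{cor:theta}, because induction from a
normal subgroup of $p$-power index preserves the property of having a
finite $p$-group as image.

Write $\widehat\Gamma$ for the pro-$p$ completion of a group $\Gamma$.
If $F$ is free on $g_0,\dots,g_{n-1}$, the Magnus expansion
$g_i\mapsto1+X_i$ identifies the completed group algebra
$\F_p[[\widehat F]]$ with the algebra of power series over $\F_p$ in
the non-commuting variables $X_0,\dots,X_{n-1}$, see
\cite[Ch.~7]{Ko}.  Let $I$ be the augmentation ideal.  The {\em depth}
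of an element $w\neq1$ of $\widehat F$ is the largest $d$ for which
$w-1\in I^d$.  Equivalently, it is the lowest degree of a monomial in
the expansion of $w-1$.  It is a positive integer.

The fiber of $Y_n\to Y_{n-1}$ over $z$ is
$\C\setminus\{0,z_1,\dots,z_{n-1}\}$.  The pro-$p$ completion of its
fundamental group acts on the stalk of every member of $\PP_n$.  The
proof of the next result uses genus zero towers, as in \cite{AI}.

\begin{prop} \label{prop:separate}
Let $F$ be the fundamental group of a fiber of $Y_n\to Y_{n-1}$.
Every element $w\neq1$ of $\widehat F$ acts non-trivially on some
member of $\PP_n$.
\end{prop}
\begin{proof}
We use induction on the depth $d$ of $w$, for all $n$ and all fibers
simultaneously.  Choose a basis of $F$ consisting of one meridian
about each puncture, and a monomial $\mathbf m$ of degree $d$ which
occurs in the expansion of $w-1$.  By Proposition
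\ref{prop:Tn}.\ref{Tn3}, we may move any puncture to the origin.  So
assume that $X_0$ occurs in $\mathbf m$, and that $g_0$ is the
meridian about $0$.

Let $q>d$ be a power of $p$, and let $F'$ be the kernel of the map
$F\to\Z/q$ given by the winding number about $0$.  Since $F'$ is
normal of $p$-power index, $\widehat{F'}$ is the kernel of
$\widehat F\to\Z/q$.  If $w\notin\widehat{F'}$, then $w$ acts
non-trivially on the restriction of $\K_{1/q}(x_n)$ to $Y_n$, which is
a member of $\PP_n$.

Suppose that $w\in\widehat{F'}$.  The augmentation ideal $I'$ of
$\F_p[[\widehat{F'}]]$ lies in the kernel of
$\F_p[[\widehat F]]\to\F_p[\Z/q]$.  This kernel is the closed ideal
generated by $X_0^q,X_1,\dots,X_{n-1}$.  Any monomial occurring in an
element of its $d$-th power either has degree at least $q$, or
contains at least $d$ letters other than $X_0$.  The monomial
$\mathbf m$ has neither property.  Hence $w-1\notin(I')^d$, and the
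depth of $w$ in $\widehat{F'}$ is less than $d$.  In particular, this
case does not arise when $d=1$.

The group $F'$ is the fundamental group of
\[
\{y\in\C\mid y^q\neq0,z_1,\dots,z_{n-1}\}.
\]
A choice of $q$-th roots of the $z_i$ identifies this space with a
component of the preimage under $c$ of the given fiber, and $\iota$
maps this component isomorphically onto a fiber of
$Y_{n'}\to Y_{n'-1}$.  By induction, $w$ acts non-trivially on some
$V\in\PP_{n'}$.  As a representation of $F$, the local system
$\Theta_qV\in\PP_n$ has the induced representation
$\operatorname{Ind}_{F'}^FV$ as a direct summand.  The restriction of
this summand to $F'$ contains $V$.  So $w$ acts non-trivially on
$\Theta_qV$.
\end{proof}

Call an arrangement $\A$ in $\C^\ell$ {\em linearly fibered} if
$\ell=0$, or if
\begin{equation} \label{eq:fibered}
M(\A)=\{(z,x)\in M(\A^\circ)\times\C\mid
x\neq f_0(z),\dots,f_{n-1}(z)\},
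\end{equation}
where $\A^\circ$ is a linearly fibered arrangement in $\C^{\ell-1}$,
$n\ge1$, and the $f_i$ are affine functions which take distinct values
at each point of $M(\A^\circ)$.  These are affine fiber-type
arrangements, see \cite{FR}.  The arrangements $\DD_n$ are examples,
as are all non-empty arrangements in $\C$.

\begin{rem} \label{rem:enlarge}
Every arrangement is contained in a linearly fibered one.  Write the
hyperplanes which involve the last coordinate as $x=f_i(z)$, adding
$x=0$ if there are none.  The remaining hyperplanes and the non-empty
loci $f_i=f_j$, $i\neq j$, define an arrangement in $\C^{\ell-1}$.  By
induction, it is contained in a linearly fibered arrangement
$\A^\circ$.  Adding hyperplanes induces a surjection on the
fundamental groups of the complements, so it changes neither the
monodromy group of a local system nor its irreducibility.
\end{rem}

\begin{thm} \label{thm:nilpotent}
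Let $\A$ be linearly fibered, and let $V$ be a local system on $M(\A)$
whose monodromy group is finite and nilpotent, of order invertible in
$R$.  Then $V$ belongs to $\T(\A)$.  If $\A=\DD_n$, then $V_!$ belongs
to $\T_n$.
\end{thm}
\begin{proof}
We may assume that $V$ is irreducible and non-trivial.  A finite
nilpotent group is the product of its Sylow subgroups, so $V$ is a
tensor product of representations of these subgroups.  Thus we may
also assume that the monodromy group is a $p$-group.

In the notation of \eqref{eq:fibered}, the affine map
\[
\varphi(z,x)=\bigl(f_1(z)-f_0(z),\dots,f_{n-1}(z)-f_0(z),\,x-f_0(z)\bigr)
\]
takes $M(\A)$ to $Y_n$.  It maps each fiber of $M(\A)\to M(\A^\circ)$
isomorphically onto a fiber of $Y_n\to Y_{n-1}$.  Define a class
$\PP(\A)$ inductively.  It is empty if $\ell=0$, and otherwise
consists of the pullbacks of the members of $\PP(\A^\circ)$ by the
projection and of the members of $\PP_n$ by $\varphi$.  By
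Propositions \ref{prop:Tn}.\ref{Tn4} and \ref{prop:TA}.\ref{TA2}, it
is contained in $\T(\A)$.

Let $\Gamma=\pi_1(M(\A))$.  We claim that an element
$g\in\widehat\Gamma$ which acts trivially on all members of $\PP(\A)$
is trivial.  Let $\Gamma^\circ=\pi_1(M(\A^\circ))$, and let $F$ be the
fundamental group of the fiber.  Since pro-$p$ completion is right
exact, the sequence
\[
\widehat F\longrightarrow\widehat\Gamma\longrightarrow
\widehat{\Gamma^\circ}\longrightarrow1
\]
is exact.  By induction on $\ell$, the element $g$ is the image of
some $w\in\widehat F$.  Then $w$ acts trivially on all members of
$\PP_n$, so $w=1$ by Proposition \ref{prop:separate}.  This proves the
claim.

The kernel of $V$ is open in the compact group $\widehat\Gamma$.  By
the claim, it contains the kernel of some finite direct sum $U$ of
members of $\PP(\A)$.  Thus $V$ is an irreducible representation of a
finite group which acts faithfully on $U$.  By Burnside's theorem, $V$
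is a direct summand of a tensor power of $U$.  So $V$ belongs to
$\T(\A)$.

If $\A=\DD_n$, take $f_0=0$ at each stage.  The members of $\PP(\A)$
are then pulled back from the classes $\PP_j$ by the coordinate
projections $Y_n\to Y_j$.  By Proposition \ref{prop:Tn}.\ref{Tn1},
their extensions by zero lie in $\T_n$, and hence so does $V_!$.
\end{proof}

The converse uses the following congruence.  Its proof begins with the
argument of \cite[Thm.~3.1]{CO}, applied with coefficients in $\F_p$.

\begin{prop} \label{prop:congruence}
Let $\pi:M(\B)\to M(\A)$ be a family with weights in $\Z[1/p]$, and
let $\gamma\in\pi_1(M(\A))$.  Every root of unity which is an
eigenvalue of $\gamma$ on $\RR^r\pi_*\LL$ has order a power of $p$.
\end{prop}
\begin{proof}
Let $M$ be a fiber of $\pi$.  By Brieskorn's theorem, $H^*(M;\Z)$ is
torsion-free and is generated by the classes pulled back from
$H^1(\C^*;\Z)$ by the equations of the hyperplanes, see
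\cite[Ch.~5]{OT1}.  These classes extend to $M(\B)$.  So $\gamma$ acts
trivially on $H^*(M;\F_p)$.

The local system $\LL$ comes from a rank one local system $\LL_O$ over
$O=\Z[\xi]$, where $\xi\neq1$ is a root of unity of $p$-power order.
Put $\varpi=1-\xi$.  Then $O/\varpi=\F_p$, and $\LL_O/\varpi\LL_O$ is
the constant sheaf $\F_p$.  The long exact sequence for multiplication
by $\varpi$ gives an equivariant injection
\[
H^r(M;\LL_O)/\varpi H^r(M;\LL_O)\longrightarrow H^r(M;\F_p).
\]
Let $\Lambda$ be the quotient of the finitely generated module
$H^r(M;\LL_O)$ by its torsion.  Then $\gamma$ acts trivially on
$\Lambda/\varpi\Lambda$, so $(\gamma-1)/\varpi$ is an endomorphism of
$\Lambda$.  If $\theta$ is an eigenvalue of $\gamma$ on
$\Lambda\otimes_O\C=H^r(M;\LL)$, it follows that $(\theta-1)/\varpi$
is an algebraic integer.  Thus $\theta$ is congruent to $1$ modulo a
prime above $p$.  A root of unity with this property has $p$-power
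order.
\end{proof}

Together, these results give the main theorem.

\begin{thm} \label{thm:main}
Let $\A$ be a linearly fibered arrangement, and let $V$ be an
irreducible local system on $M(\A)$ with finite monodromy group $G$.
\begin{enumerate}
\item
For any prime $p$, the local system $V$ is $\Z[1/p]$-hypergeometric if
and only if $G$ is a $p$-group.

\item
If $G$ is nilpotent of order $N$, then $V$ is
$\Z[1/N]$-hypergeometric.
\end{enumerate}
\end{thm}
\begin{proof}
If $G$ is nilpotent, apply Theorem \ref{thm:nilpotent} and Proposition
\ref{prop:TA}.\ref{TA3} to the dual of $V$.  This proves the second
assertion and one half of the first.  If $V$ is
$\Z[1/p]$-hypergeometric, then every element of $G$ has $p$-power
order by Proposition \ref{prop:congruence}, so $G$ is a $p$-group.
\end{proof}

\begin{rem} \label{rem:composite}
When more than one prime is inverted, nilpotence is no longer
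necessary.  For example, the dihedral and icosahedral groups appear in
Schwarz's list.  We do not know whether every irreducible local system
with finite monodromy is $\Q$-hypergeometric, even on
$\C\setminus\{0,1\}$.
\end{rem}

\section{Connections}
\label{sec:connections}

For the pure braid group, discriminantal families suffice.  Moreover,
Gauss-Manin connections with finite nilpotent coefficients have no
composition factors beyond those found with rank one coefficients.

\begin{thm} \label{thm:braid}
Let $V$ be a local system on $Y_{n+k}$ whose monodromy group is
nilpotent of order $N$, and let $\pi:Y_{n+k}\to Y_n$ be the
projection.  Every composition factor of $\RR^r\pi_*V$ is a
composition factor of the cohomology of a discriminantal family over
$Y_n$, with rank one coefficients and weights in $\Z[1/N]$.  In
particular, this holds for every irreducible representation of
$P_{n+1}$ whose image is nilpotent of order $N$.
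\end{thm}
\begin{proof}
Take $R=\Z[1/N]$.  By Theorem \ref{thm:nilpotent}, the extension by
zero of $V^\vee$ lies in $\T_{n+k}$.  By Proposition \ref{prop:Tn},
the complex $\RR\pi_!V^\vee$ lies in the thick subcategory generated
by the complexes $\RR\pi'_!\LL$ of discriminantal families $\pi'$.  So
the composition factors of its cohomology sheaves are among those of
these complexes.  Now apply Poincar\'e duality on the fibers.  The
last assertion is the case $k=0$.
\end{proof}

We next interpret Theorem \ref{thm:main} in terms of solutions of the
Gauss-Manin connection.  Let $\B$ be a family over $\A$, with
hyperplanes defined by affine functions $\alpha_H(z,u)$ on
$\C^\ell\times\C^k$, and put $\Phi=\prod_{H\in\B}\alpha_H^{\la_H}$.  A
{\em hypergeometric integral} is a function germ on $M(\A)$ of the
form
\[
z\longmapsto\int_{\sigma(z)}\Phi\,\omega.
\]
Here $\omega$ is a regular algebraic relative $r$-form on $M(\B)$ such
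that $\Phi\,\omega$ is closed on the fibers, and $\sigma(z)$ is a
horizontal family of twisted $r$-cycles.

\begin{thm} \label{thm:integrals}
Let $f$ be an algebraic function on $\C^\ell$ which has neither poles
nor branching outside an arrangement, and whose monodromy group is
nilpotent of order $N$.  Let $\A$ be any linearly fibered arrangement
containing the given one.  Then every branch of $f$ on $M(\A)$ is a
finite sum of hypergeometric integrals with weights in $\Z[1/N]$.
\end{thm}
\begin{proof}
The branches of $f$ span a local system of germs of holomorphic
functions on $M(\A)$, which is a direct sum of irreducible ones.  Let
$V$ be one of these summands.  It suffices to show that every germ $g$
in $V$ is a hypergeometric integral.

The inclusion of $V$ in the sheaf $\OO$ of holomorphic functions is a
section $s$ of $V^\vee\otimes\OO$.  Give this flat bundle its regular
algebraic structure \cite{De}.  Then $s$ is algebraic, since it
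becomes a vector of regular functions on the finite covering where $f$
is single-valued.

By Theorem \ref{thm:main}, we have $V^\vee\simeq U/U'$ for local
systems $U'\subset U\subset\RR^r\pi_*\LL$.  Since $\pi$ is smooth and
affine, the cohomology of the relative algebraic de~Rham complex
twisted by $\Phi$ is the direct image in the sense of $D$-modules.
Direct image preserves regularity and commutes with the
Riemann-Hilbert correspondence \cite[Chs.~6, 7]{HTT}.  So this
cohomology, in degree $r$, is the algebraic flat bundle with regular
singularities whose horizontal sections are $\RR^r\pi_*\LL$.  The
local systems $U$ and $U'$ correspond to algebraic subbundles.  As
$M(\A)$ is affine, $s$ lifts to an algebraic section of the subbundle
corresponding to $U$, and this section is the class of a form
$\Phi\,\omega$ as above.

The germ $g$ is a horizontal linear form on $U/U'$.  Locally, it
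extends to a horizontal linear form on $\RR^r\pi_*\LL$, which is given
by a horizontal family of twisted cycles $\sigma$.  Then
$g=\langle g,s\rangle=\int_\sigma\Phi\,\omega$.
\end{proof}

For $\ell=1$, the condition on the singularities always holds.  The
Galois closure of a tower of quadratic extensions has a $2$-group as
its Galois group, so we have the following.

\begin{cor}
Every function of one variable obtained from rational functions by
arithmetic operations and square roots is a finite sum of
hypergeometric integrals with weights in $\Z[1/2]$.
\end{cor}

\section{Hodge Structures}
\label{sec:hodge}

The constructions of Sections \ref{sec:complexes}--\ref{sec:reps} are
geometric.  In this section, we use this to compare the Hodge
structures of nilpotent and cyclic coverings.

Let $E$ be the field generated over $\Q$ by all roots of unity.
Replace $D(X)$ by the bounded derived category of mixed Hodge modules
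on $X$, with coefficients extended to $E$.  By Saito \cite{Sa}, these
categories have functors $f^*$, $\RR f_!$, $\otimes$, and duality,
compatible with those on the underlying constructible complexes.  They
satisfy base change and the projection and K\"unneth formulas, and
they have the exact triangles associated to an open set and its
complement.  A complex vanishes if its underlying constructible
complex does.  A local system with finite monodromy is defined over
$E$, and we regard it as a variation of Hodge structure of type
$(0,0)$.  Every morphism of such local systems over $E$ is then a
morphism of variations.  This applies in particular to $\K_\la$ on
$\C^*$.

Call a complex of mixed Hodge structures a {\em constant} if it is a
Tate twist of $\RR\Gamma_c(M(\B),\LL)$ for some arrangement $\B$ and
weights in $R$.  Taking products of arrangements, we see that the
constants are closed under tensor product.  Define $\T(\A)$ and $\T_n$
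as before, using as generators the tensor products of the previous
generators with constants.

\begin{prop} \label{prop:hodge}
With these definitions, Theorem \ref{thm:nilpotent} holds for mixed
Hodge modules.
\end{prop}
\begin{proof}
The proofs of Propositions \ref{prop:TA}.\ref{TA1},
\ref{prop:TA}.\ref{TA2}, and \ref{prop:Tn}, and of the results from
Proposition \ref{prop:mult} through Theorem \ref{thm:nilpotent}, use
the formal properties listed above.  With one exception, the direct
summands which appear are cut out by finite group actions or by
morphisms of local systems with finite monodromy, so they are summands
of Hodge modules.

The exception is the removal of the factor $J$ at the end of the proof
of Proposition \ref{prop:mult}.  The $q$ hyperplanes in \eqref{eq:J},
together with the hyperplane at infinity, form a divisor with normal
crossings.  Their weights $\mu$ and $-\la$ are not integers.  So
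ordinary and compactly supported cohomology agree.  As the complement
is affine with Euler characteristic $\pm1$, the complex $J$ is
one-dimensional and concentrated in degree $q-1$.  Let $J'$ be defined
in the same way with $-\mu$ in place of $\mu$.  Poincar\'e duality
gives
\[
J\otimes J'\simeq E(1-q)[2-2q].
\]
Since $J'(q-1)$ is a constant, we may remove $J$ by taking the tensor
product with it and shifting.
\end{proof}

\begin{thm} \label{thm:hodge}
Let $\A$ be any arrangement, and let $Y\to M(\A)$ be a Galois covering
whose group is nilpotent of order $N$.  Let $H$ be a simple
subquotient of the mixed Hodge structure $H^*(Y;\Q)$.  Then there are
an arrangement $\B$ and a cyclic covering $Z\to M(\B)$, of degree
dividing a power of $N$, such that a Tate twist of $H$ is a
subquotient of $H^*(Z;\Q)$.
\end{thm}
\begin{proof}
By Poincar\'e duality on $Y$ and $Z$, we may use cohomology with
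compact supports.  Take $R=\Z[1/N]$, and let $\T$ be the thick
subcategory generated by the constants.  We claim that
$\RR\Gamma_c(M(\A),V)$ belongs to $\T$ whenever the monodromy group of
$V$ is nilpotent of order invertible in $R$.

The functor $\RR\Gamma_c$ takes the generators of $\T(\A)$ to
constants.  So for linearly fibered $\A$, the claim follows from
Proposition \ref{prop:hodge}.  In general, choose a linearly fibered
arrangement $\A'\supset\A$ by Remark \ref{rem:enlarge}.  Then $M(\A)$
is a union of strata of $\A'$.  One of these is $M(\A')$, and the
others are complements of arrangements in affine spaces of smaller
dimension.  The monodromy group of $V$ on each stratum is a subgroup
of the original one.  The claim follows by induction on the dimension.

Apply the claim to the direct image of the constant sheaf on $Y$.  A
simple subquotient of the cohomology of an object of $\T$ is a
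subquotient of the cohomology of a constant.  So a simple constituent
of $H\otimes E$ is a subquotient of $H^r_c(M(\B),\LL)(m)$ for some
$\B$, $\LL$, $r$, and $m$.  Let $Z$ be the cyclic covering defined by
the monodromy of $\LL$.  Then $H^r_c(M(\B),\LL)$ is a direct summand
of $H^r_c(Z;E)$.  Since polarizable pure Hodge structures form a
semisimple category, we obtain
\[
\operatorname{Hom}\bigl(H,\operatorname{gr}^WH^r_c(Z;\Q)(m)\bigr)
\otimes_\Q E\neq0.
\]
As $H$ is simple, the result follows.
\end{proof}

\begin{cor}
Let $C$ be a smooth projective curve which is dominated by a branched
Galois covering of the projective line with nilpotent group, for
instance a tower of double coverings.  For every simple factor $A$ of
the Jacobian of $C$, a Tate twist of $H^1(A;\Q)$ is a subquotient of
the cohomology of a finite cyclic covering of an arrangement
complement.
\end{cor}
\begin{proof}
Remove the fibers over the branch points and over $\infty$ from the
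Galois covering.  The group $H^1(C;\Q)$ injects into the first
cohomology of the resulting curve, to which Theorem \ref{thm:hodge}
applies.
\end{proof}

\section{An Example}
\label{sec:example}

We close with a local system which is not rigid, and for which one
Kummer covering suffices.  Let $\A=\{0,1\}$ in $\C$, with coordinate
$x$.  Take $p=q=3$, and put $x=y^3$ and $\zeta=\exp(2\pi\ii/3)$.  We
use principal branches for small positive $y$.

\subsection{The Heisenberg Local System}
Let
\[
f(y)=(1-\zeta y)^{1/3}(1-\zeta^2y)^{2/3}.
\]
The germs $f(y)$, $f(\zeta y)$, $f(\zeta^2y)$ span a local system $V$
of rank three on $M(\A)$.  In this basis, the meridians about $0$ and
$1$ act by
\[
g_0=\left[\begin{matrix}0&0&1\\1&0&0\\0&1&0\end{matrix}\right]
\quad\text{and}\quad
g_1=\left[\begin{matrix}1&0&0\\0&\zeta^2&0\\0&0&\zeta\end{matrix}\right].
\]
These matrices generate the Heisenberg group of order $27$, and $V$ is
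irreducible.  Each of $g_0$, $g_1$, and $g_0g_1$ has three distinct
eigenvalues.  The index of rigidity of $V$ is therefore
$-9+3+3+3=0$, while that of an irreducible rigid local system is $2$,
see \cite[Ch.~1]{Ka}.  The commutator of the two meridians has depth
two.  In the $y$-plane, it becomes the product of a meridian about one
cube root of unity and the inverse of a meridian about another, so it
has depth one, as in Proposition \ref{prop:separate}.

\subsection{The Multiplication Formula}
For $\la\in\{1/3,2/3\}$, let $U_\la$ be the local system spanned by
the three germs $(1-\zeta^jy)^\la$.  It is irreducible, being induced
from a character with three distinct conjugates.  Put $\mu=\la/3$.
The binomial series gives
\[
\frac13\sum_{j=0}^2(1-\zeta^jy)^\la=
{}_3F_2\bigl(-\mu,\tfrac13-\mu,\tfrac23-\mu;\,\tfrac13,\tfrac23;\,x\bigr).
\]
In the Euler integral for this function over the unit square, make the
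substitution $u=xt_1$, $v=xt_1t_2$.  For $0<x<1$, the function becomes
\[
\frac{x^{2/3}}{B(\frac13-\mu,\mu)\,B(\frac23-\mu,\mu)}
\iint_{0<v<u<x}(uv)^{-\frac13-\mu}
\bigl((x-u)(u-v)\bigr)^{\mu-1}(1-v)^\mu\,du\,dv.
\]
Up to a non-zero constant, the unit square may be replaced by a
product of two Pochhammer contours.  So $U_\la$ is a subquotient of
the second twisted homology of the family of line arrangements
$uv(x-u)(u-v)(1-v)=0$.  The variables $x,u,v,1$ form the chain
$u_0,\dots,u_3$ in the proof of Proposition \ref{prop:mult}.

\subsection{The Family}
The local system $U_{1/3}\otimes U_{2/3}$ has rank nine.  Its basis
vectors $(1-\zeta^iy)^{1/3}\otimes(1-\zeta^jy)^{2/3}$ with a fixed
value of $j-i$ modulo $3$ span a direct summand, and the summand with
$j-i\equiv1$ is $V$.  Let $\B$ be the arrangement of twelve
hyperplanes in $\C\times\C^4$ defined by
\[
x(1-x)\cdot uv(x-u)(u-v)(1-v)\cdot u'v'(x-u')(u'-v')(1-v').
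\]
By the K\"unneth formula, $V$ is a subquotient of the fourth twisted
homology of this family, with weights in $\frac19\Z$.  Since the dual
of $V$ is its complex conjugate, $V$ is a composition factor of
$\RR^4\pi_*\LL$ for the opposite weights.

\end{document}
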